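\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Dimension-Free Entropy Power and Young Inequalities on the Integer Lattice via Sumset Theory}
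\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy power inequality is shown to hold on $\Z^d$ with its Euclidean exponent $2/d$, up to an arbitrarily small relative error, once one summand has enough entropy per dimension in every quotient lattice. The amount required does not depend on $d$, and nothing is assumed about the shape of the distributions. The same method gives Young's convolution inequality with Beckner's constant, and R\'enyi entropy power inequalities with exponent $(1+\alpha)/d$. This answers a question of Madiman, Wang and Woo.
\end{abstract}

\section{Introduction}

Tao \cite{Tao10} showed in 2010 that a random variable of large entropy in a torsion-free group gains at least $\frac12\log2-o(1)$ in entropy when an independent copy is added to it. This is the gain that the entropy power inequality of Shannon \cite{Sha48} and Stam \cite{Sta59} guarantees on the real line. In $\R^d$ the gain is $d$ times larger, and one would like to see the same factor in $\Z^d$. Madiman, Wang and Woo \cite[Section 2.3]{MWW19} proved a R\'enyi entropy power inequality for uniform distributions on subsets of $\Z^d$ in which the dimension plays no role. They noted that the Euclidean exponent fails in general, and asked for lattice inequalities that do reflect the dimension.

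We answer this question for arbitrary distributions and for all orders $1\le\alpha<\infty$. The argument has two parts. The first uses the polynomial Freiman--Ruzsa theorem over $\mathbb F_2$ to show that the entropy of repeated sums grows at the rate dictated by the dimension. The second shows that an extremal counterexample would obey an exact entropy power inequality governed by that rate.

We need one definition. Logarithms are natural, $H=H_1$ is the Shannon entropy, and $H_\alpha(Y)=\frac1{1-\alpha}\log\sum_y\mathbf P(Y=y)^\alpha$ is the R\'enyi entropy, with the usual limit at $\alpha=\infty$.

\begin{defn}
The \emph{thickness} of order $\alpha$ of a random vector $Y$ in $\Z^d$, or of its law, is
\[
\tau_\alpha(Y)=\inf_\pi\frac{H_\alpha(\pi Y)}{k},
\]
where $\pi$ ranges over the surjective homomorphisms $\Z^d\to\Z^k$ with $1\le k\le d$. We write $\tau=\tau_1$.
\end{defn}

Thickness is nonincreasing in $\alpha$, and it does not decrease when an independent vector is added. The condition $\tau_\infty(Y)\ge L$ says that each affine subspace of codimension $k$ has probability at most $e^{-Lk}$. If the coordinates of $Y$ are i.i.d., then $\tau_\alpha(Y)$ is the entropy of one coordinate.

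Our first main theorem concerns the entropy power $N(X)=e^{2H(X)/d}$.

\begin{thm}\label{thm:epi}
For every $\eps>0$ there is an $L$ with the following property. For every $d\ge1$, and all independent $X,Y$ in $\Z^d$ of finite entropy with $\tau(Y)\ge L$,
\[
N(X+Y)\ge N(X)+(1-\eps)N(Y).
\]
\end{thm}

Here $L$ does not depend on $d$, and $X$ is arbitrary. Vectors with i.i.d.\ binomial coordinates show that $1-\eps$ cannot be replaced by a constant above $1$, and constant $X$ shows that $\eps$ cannot be $0$. The proof is completed in Section~\ref{sec:pf1}. Because the error involves only $N(Y)$, the inequality can be iterated without loss.

\begin{cor}\label{cor:many}
With $\eps$ and $L$ as above, let $Y_1,\dots,Y_n$ be independent vectors in $\Z^d$ of finite entropy and thickness at least $L$. Then
\[
N(Y_1+\dots+Y_n)\ge(1-\eps)\sum_{i=1}^nN(Y_i).
\]
If $\tau(Y)\ge L$ and $Y$ has finite covariance, then $2\pi e\,(\det\Cov Y)^{1/d}\ge(1-\eps)N(Y)$.
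\end{cor}

The first assertion follows by induction. For the second, apply the first to $n$ copies of $Y$ and let $n\to\infty$. The entropy power of their sum is at most $2\pi e\det(n\Cov Y+I/12)^{1/d}$, as one sees by adding a uniform variable on the unit cube.

Our second main theorem concerns Young's convolution inequality. Its best constant on $\R^d$ was found by Beckner \cite{Bec75} and by Brascamp and Lieb \cite{BL76}. On $\Z^d$ the best constant is $1$, because of point masses, and near-extremizers were described by Charalambides and Christ \cite{CC11}. We show that thickness restores the Euclidean constant. The statement is in the dual, entropic form of Carlen and Cordero-Erausquin \cite{CCE09}.

Fix $a_1,a_2,a_3>0$ with sum $1$, and put
\[
c_i=1-a_i,\qquad \beta=\frac12\sum_{i=1}^3\bigl(c_i\log c_i-a_i\log a_i\bigr).
\]
For a possibly dependent pair $Z=(Z_1,Z_2)$ of vectors in $\Z^d$, let $Z_3=Z_1+Z_2$ and
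\[
\cB(Z)=\sum_{i=1}^3c_iH(Z_i)-H(Z)=a_1I(Z_2;Z_3)+a_2I(Z_1;Z_3)+a_3I(Z_1;Z_2)\ge0 .
\]
We write $D(\cdot\|\cdot)$ for relative entropy.

\begin{thm}\label{thm:young}
Given $a_1,a_2,a_3$, $\alpha\in(1,\infty]$ and $\eps>0$, there is an $L$ with the following property. For every $d\ge1$, every probability measure $\mu$ on $\Z^d$ with $\tau_\alpha(\mu)\ge L$, and every finitely supported $Z$,
\[
\cB(Z)+\eps D(Z_2\|\mu)\ge(\beta-\eps)d .
\]
\end{thm}

The proof is completed in Section~\ref{sec:pf2}. Let $A_p=(p^{1/p}/p'^{1/p'})^{1/2}$, where $p'$ is the conjugate exponent.

\begin{cor}\label{cor:young}
Let $1<p,q,r<\infty$ with $\frac1p+\frac1q=1+\frac1r$, and let $\eps>0$. There is an $L$ such that, for every $d$ and all $f\in\ell^p(\Z^d)$, $g\in\ell^q(\Z^d)$,
\[
\|f\star g\|_r\le(A_pA_qA_{r'}+\eps)^d\,\|f\|_p\|g\|_q ,
\]
provided that, for each $k$, every affine subspace of codimension $k$ carries at most a fraction $e^{-Lk}$ of the mass of $|g|^q$.
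\end{cor}

To deduce this, take $(c_1,c_2,c_3)=(1/p,1/q,1/r')$, so that $e^{-\beta}=A_pA_qA_{r'}$. By duality it suffices to bound finite partial sums of $\sum f(x)g(y)u(x+y)$, where $f,g,u\ge0$ and $(\mu_1,\mu_2,\mu_3)=(f^p,g^q,u^{r'})$ are probability measures. If $Z$ has law proportional to the summand, the logarithm of the partial sum equals $-\cB(Z)-\sum_ic_iD(Z_i\|\mu_i)$. Now apply Theorem~\ref{thm:young} with $\mu=\mu_2$, $\alpha=\infty$ and an error smaller than $c_2$. Finely sampled Gaussian extremizers show that the constant $A_pA_qA_{r'}$ cannot be lowered.

Section~\ref{sec:appl} reviews earlier work and derives the R\'enyi inequalities. Section~\ref{sec:bg} collects the sumset theory we use. Sections~\ref{sec:growth} and~\ref{sec:core} carry out the two parts of the argument, and Sections~\ref{sec:pf1} and~\ref{sec:pf2} deduce the main theorems.

\section{Applications to R\'enyi Entropy Inequalities}\label{sec:appl}

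\subsection{Background on discrete entropy power inequalities}

The one-dimensional gain is by now well understood. After the work of Tao \cite{Tao10} and of Haghighatshoar, Abbe and Telatar \cite{HAT14}, Wang \cite{Wan26} proved that $H(X+Y)\ge\frac12H(X)+\frac12H(Y)+\frac12\log2-o(1)$ for arbitrary independent summands of large entropy. Liu \cite{Liu26} proved Tao's conjecture on $n$-fold sums. These theorems hold in all torsion-free groups, so their gain does not grow with $d$.

Gains proportional to $d$ with the Euclidean constant were obtained by Fradelizi, Gavalakis and Rapaport \cite{FGR24} for isotropic log-concave vectors. The closest result to Theorem~\ref{thm:epi} that we know of is due to El Fartass, Gavalakis and Kontoyiannis \cite{EGK26}, who treat non-identical summands and general subset sums, with explicit rates. In both papers the distributions satisfy regularity and isotropy assumptions, which allow a comparison with differential entropy, and the errors depend on $d$.

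For cardinalities, van Hintum, Keevash and Tiba \cite{HKT23} proved Ruzsa's conjecture that $|A+B|^{1/d}\ge|A|^{1/d}+(1-\eps)|B|^{1/d}$ unless $B$ is covered by $n(d,\eps)$ parallel hyperplanes. The form of Theorem~\ref{thm:epi} is modelled on theirs. Bounds for $|A+A|$ that are uniform in $d$, with constants far from the Euclidean one, follow from the weak polynomial Freiman--Ruzsa theorem \cite{GMT25,GGMT25}.

Our proof never passes to $\R^d$. It owes several ideas to the work of Gowers, Green, Manners and Tao \cite{GGMT25} and of Green, Manners and Tao \cite{GMT25}, which we identify as they arise. The use of two copies of an extremizer to force Gaussian behavior goes back to Lieb \cite{Lie90} and, for entropy, to Geng and Nair \cite{GN14}.

\subsection{A R\'enyi entropy power inequality}

Let $h(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$. For $1<\alpha<\infty$ and $0<\lambda<1$, put $s=1/\alpha'=1-1/\alpha$, and let $\kappa_\alpha(\lambda)=\beta/s$ for the weights
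\begin{equation}\label{eq:weights}
(a_1,a_2,a_3)=\bigl(\lambda s,\ (1-\lambda)s,\ 1-s\bigr).
\end{equation}
Every admissible triple of weights has this form. The function $\kappa_\alpha$ extends continuously to $[0,1]$ and vanishes at the endpoints. It is the constant that Young's inequality yields in $\R^d$ \cite{DCT91,Li18}. The next estimate underlies the exponent of Bobkov and Marsiglietti \cite{BM17}, and we include a short proof.

\begin{lem}\label{lem:kappa}
We have $h(\lambda)/(1+\alpha)\le\kappa_\alpha(\lambda)\le h(\lambda)/2$. In particular $\beta>0$.
\end{lem}

\begin{proof}
Put $b_k=\frac{1-\lambda^k-(1-\lambda)^k}{k(k-1)}\ge0$ and $t_m=\sum_{k\ge m}b_k$. The expansion $(1-x)\log(1-x)=-x+\sum_{k\ge2}\frac{x^k}{k(k-1)}$ gives $t_2=h(\lambda)$ and
\[
\kappa_\alpha(\lambda)=\frac12\sum_{k\ge2}(1-s^{k-1})b_k=\frac{1-s}2\sum_{j\ge0}s^jt_{j+2}.
\]
The upper bound follows. Next, $b_3=b_2/2$, and $b_{k+1}\ge\frac{k-1}{k+1}b_k\ge b_k/2$ for $k\ge3$. Hence $t_{j+2}\ge2^{-j}h(\lambda)$, and $\kappa_\alpha(\lambda)\ge\frac{1-s}{2-s}h(\lambda)=h(\lambda)/(1+\alpha)$.
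\end{proof}

\begin{thm}\label{thm:renyi}
Let $1<\alpha<\infty$ and $\eps>0$. There is an $L$ such that, for every $d$, all independent $X,Y$ in $\Z^d$ with $\tau_\alpha(Y)\ge L$, and all $\lambda\in[0,1]$,
\begin{equation}\label{eq:renyilin}
H_\alpha(X+Y)-\lambda H_\alpha(X)-(1-\lambda)H_\alpha(Y)\ge(\kappa_\alpha(\lambda)-\eps)d .
\end{equation}
Moreover, $L$ can be chosen so that $N_\alpha=e^{(1+\alpha)H_\alpha/d}$ satisfies
\[
N_\alpha(X+Y)\ge(1-\eps)\bigl(N_\alpha(X)+N_\alpha(Y)\bigr).
\]
\end{thm}

\begin{proof}
The left side of \eqref{eq:renyilin} is affine in $\lambda$ and nonnegative at $0$ and $1$. By interpolating on a fine grid, it suffices to treat one $\lambda\in(0,1)$. Jensen's inequality gives, for probability measures $\mu$ and $\rho$ with $\rho$ finitely supported,
\begin{equation}\label{eq:var}
H_\alpha(\mu)\le H(\rho)+\alpha'D(\rho\|\mu).
\end{equation}
This also holds for $\alpha=\infty$, with $\alpha'=1$.

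Let $f,g$ be the mass functions of $X,Y$, and let $f_R,g_R$ be their restrictions to $[-R,R]^d$. Give $Z$ the law proportional to $f_R(x)g_R(y)(f_R\star g_R)(x+y)^{\alpha-1}$. Direct computation shows that
\[
\frac{\log\sum(f_R\star g_R)^\alpha}{1-\alpha}=H(Z_3)+\alpha'\bigl[I(Z_1;Z_2)+D(Z_1\|f)+D(Z_2\|g)\bigr].
\]
Subtract $\lambda H_\alpha(X)+(1-\lambda)H_\alpha(Y)$, and apply \eqref{eq:var} to $Z_1$ and $Z_2$. What remains is at least $\alpha'[\cB(Z)+\lambda D(Z_2\|g)]$, for the weights \eqref{eq:weights}. Theorem~\ref{thm:young} and the limit $R\to\infty$ give \eqref{eq:renyilin}.

For the last assertion, take $\lambda=N_\alpha(X)/(N_\alpha(X)+N_\alpha(Y))$, use Lemma~\ref{lem:kappa}, and decrease $\eps$.
\end{proof}

\subsection{Uniform distributions on subsets of $\Z^d$}

Theorems~\ref{thm:epi} and~\ref{thm:renyi} specialize to the setting of the question in \cite{MWW19}.

\begin{cor}
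Let $1\le\alpha<\infty$ and $\eps>0$. There is an $L$, independent of $d$, with the following property. Let $X,Y$ be independent and uniform on finite sets $A,B\subset\Z^d$. Suppose that, for each $k$, every affine subspace of codimension $k$ contains at most $e^{-Lk}|B|$ points of $B$. Then
\[
e^{(1+\alpha)H_\alpha(X+Y)/d}\ge(1-\eps)\bigl(|A|^{(1+\alpha)/d}+|B|^{(1+\alpha)/d}\bigr).
\]
\end{cor}

In a fixed dimension it is enough that no hyperplane contain more than $e^{-Ld}|B|$ points. For a statement uniform in $d$, a fixed bound on hyperplane probabilities does not suffice. Indeed, let $X,Y$ be uniform on $\{(t,t^2,\dots,t^d):1\le t\le d^2\}$. Each hyperplane has probability at most $1/d$, yet $N(X)$, $N(Y)$ and $N(X+Y)$ all tend to $1$.

Three questions remain open. Our proof uses compactness and gives no value for $L$. For $\alpha>1$ we do not know whether the error can be confined to $N_\alpha(Y)$. Finally, we do not treat the orders $\alpha<1$.

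\section{Background on Entropic Sumset Theory}\label{sec:bg}

From now on, random variables are finitely supported unless we say otherwise.

\subsection{Conditional variables}

A \emph{conditional variable} $\bX=(X\mid W)$ is a pair of random variables in which $X$ takes values in an abelian group. Its entropy is $H(\bX)=H(X\mid W)$. Ordinary variables are the case of constant $W$. Translating $X$ by a function of $W$ changes none of the quantities below.

\emph{The terms in a sum of conditional variables are always taken to be independent}, even when a letter is repeated. Thus $\bX+\bY=(X+Y\mid W,W')$. We write $S_n\bX$ for the sum of $n$ copies of $\bX$. In computations with several copies, conditioning on all the $W$'s is left implicit.

We call $\bX$ \emph{symmetric} if the random law of $X$ given $W$ has the same distribution as its reflection. For example, $\bX-\bX$ is symmetric. Changing the sign of a symmetric variable does not change any entropy computed from it and from variables independent of it.

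For a subgroup $\Lambda$, let $\bX/\Lambda=(X\bmod\Lambda\mid W)$. Let $\bX^\Lambda$ be $(X\mid W,X\bmod\Lambda)$, translated so as to take values in $\Lambda$. For independent $\bX,\bX'$, define the \emph{fibre} $\bX:\bX'=(X\mid W,W',X+X')$. The chain rule gives
\begin{equation}\label{eq:chain}
H(\bX)=H(\bX/\Lambda)+H(\bX^\Lambda),\qquad H(\bX)+H(\bX')=H(\bX+\bX')+H(\bX:\bX').
\end{equation}

\subsection{Basic inequalities}

We use $H(\bX+\bY)\ge H(\bX)$, the submodularity inequality of Kaimanovich and Vershik \cite{KV83}, and Ruzsa's triangle inequality \cite{Ruz09,Tao10}:
\begin{align}
H(\bX+\bY+\bU)-H(\bX+\bY)&\le H(\bX+\bU)-H(\bX),\label{eq:kv}\\
H(\bX-\bU)+H(\bY)&\le H(\bX-\bY)+H(\bY-\bU).\label{eq:tri}
\end{align}
The conditional versions follow from the usual ones by averaging. By \eqref{eq:kv}, $H(S_n\bX)$ is concave in $n$. With $\sigma(\bX,\bY)=2H(\bX+\bY)-H(\bX)-H(\bY)$, these inequalities give
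\begin{equation}\label{eq:sigma}
|H(\bX)-H(\bY)|\le\sigma(\bX,\bY),\qquad H(\bX\pm\bX)-H(\bX)\le\sigma(\bX,\bY).
\end{equation}

Put $\Gamma_j(\bY)=H(S_{2^j}\bY)-H(\bY)\ge0$ and $G=\Gamma_1$. Conditioning on the residues of all the summands, and not just on the residue of their sum, gives the fibring inequality of \cite{GMT25}:
\begin{equation}\label{eq:fib}
\Gamma_j(\bY)\ge\Gamma_j(\bY/\Lambda)+\Gamma_j(\bY^\Lambda).
\end{equation}

For $\bY$ in $\Z^d$ and $L>0$, define
\[
\dim_L\bY=\min_{\Lambda\le\Z^d}\Bigl\{\rank\Lambda+\frac{H(\bY/\Lambda)}L\Bigr\}.
\]
One may restrict to $\Lambda$ with $\Z^d/\Lambda$ torsion-free, so $\dim_LY=d$ if $\tau(Y)\ge L$. The quantity $\dim_L\bY$ is nonincreasing in $L$. It does not decrease when an independent variable is added, and it is at most $\rank\Lambda$ if $\bY$ takes values in $\Lambda$. For any random variable $U$,
\begin{equation}\label{eq:dimcond}
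\dim_L(Y\mid W,U)\ge\dim_L(Y\mid W)-I(Y;U\mid W)/L .
\end{equation}

\subsection{The polynomial Freiman--Ruzsa theorem}

For independent $X,Y$, let $\mathrm d[X;Y]=H(X-Y)-\frac12H(X)-\frac12H(Y)$. The following is the only deep result we use.

\begin{thm}[{\cite[Theorem 1.8]{GGMT25}}]\label{thm:pfr}
For random variables $X,Y$ in $\mathbb F_2^n$ there is a subgroup $K$ such that $\mathrm d[X;U_K]+\mathrm d[Y;U_K]\le11\,\mathrm d[X;Y]$, where $U_K$ is uniform on $K$.
\end{thm}

\begin{cor}\label{cor:pfr}
For a conditional variable $\bA$ in $\mathbb F_2^n$ there is a subgroup $K$ such that
\[
\log|K|+2H(\bA/K)\le H(\bA)+24G(\bA).
\]
\end{cor}

\begin{proof}
Let $A_w$ have the law of $A$ given $W=w$. Then $G(\bA)=\E_{w,v}\,\mathrm d[A_w;A_v]$, so we can fix $v$ with $\E_w\mathrm d[A_w;A_v]\le G(\bA)$. By \eqref{eq:tri}, $\mathrm d[A_v;A_v]\le2G(\bA)$. Theorem~\ref{thm:pfr} gives $K$ with $\mathrm d[A_v;U_K]\le11G(\bA)$, and hence $\E_w\mathrm d[A_w;U_K]\le12G(\bA)$. Finally, $2\,\mathrm d[A_w;U_K]=\log|K|+2H(A_w/K)-H(A_w)$.
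\end{proof}

\section{Growth of Repeated Sums}\label{sec:growth}

Write $\ell=\frac12\log2$. A conditional variable $\bV$ with values in a lattice $\Lambda$ is \emph{spread} in $\Lambda$ if $H(\bV/\Lambda')\ge\frac12\log[\Lambda:\Lambda']$ for all subgroups $2\Lambda\le\Lambda'\le\Lambda$. The first lemma adapts the passage from $\mathbb F_2^d$ to $\Z^d$ in \cite{GMT25}.

\begin{lem}\label{lem:lattice}
For every conditional variable $\bY$ in $\Z^d$ there is a subgroup $\Lambda$ such that $H(\bY/\Lambda)\le24G(\bY)$ and $\bY^\Lambda$ is spread in $\Lambda$.
\end{lem}

\begin{proof}
Let $\varphi(\Lambda)=24G(\bY/\Lambda)-H(\bY/\Lambda)$. This depends only on $\Lambda\cap E$, where $E$ is the finite set of differences within the supports of $Y$ and of $Y+Y'$. Choose a maximizer $\Lambda$ with $|\Lambda\cap E|$ minimal, and replace it by the group generated by $\Lambda\cap E$. Since $\varphi(\Lambda)\ge\varphi(\Z^d)=0$, the bound on $H(\bY/\Lambda)$ follows from \eqref{eq:fib}.

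Every proper subgroup $\Lambda'$ of $\Lambda$ has $\varphi(\Lambda')<\varphi(\Lambda)$. Put $\bA=\bY^\Lambda/\Lambda'$. Applying \eqref{eq:chain} and \eqref{eq:fib} in $\Z^d/\Lambda'$ gives
\[
24G(\bA)-H(\bA)\le\varphi(\Lambda')-\varphi(\Lambda)<0 .
\]
If $\Lambda'\ge2\Lambda$, Corollary~\ref{cor:pfr} then provides $K\le\Lambda/\Lambda'$ with $\log|K|+2H(\bA/K)<2H(\bA)$. The strict inequality forces $K\ne0$. By induction on the index, $2H(\bA/K)\ge\log[\Lambda/\Lambda':K]$. Therefore $2H(\bA)\ge\log[\Lambda:\Lambda']$.
\end{proof}

The next proof uses the three sums from the endgame of \cite{GGMT25}. In a lattice they are linked only through a congruence modulo $2$, and this congruence produces the constant $\ell$.

\begin{lem}\label{lem:growth}
If $\bV$ is spread in a lattice $\Lambda$ of rank $r$, then $G(S_n\bV)\ge r(\ell-n^{-1/40})$ for all $n\ge1$.
\end{lem}

\begin{proof}
Let $\delta_k=r\log2-H(S_k\bV/2\Lambda)$, which is nonincreasing in $k$. Apply Corollary~\ref{cor:pfr} to $\bA=S_k\bV/2\Lambda$. Since $S_k\bV$ is spread,
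\[
r\log2\le\log|K|+2H(\bA/K)\le H(\bA)+24G(\bA).
\]
This reads $\delta_k\le24(\delta_k-\delta_{2k})$. Hence $\delta_{2k}\le\frac{23}{24}\delta_k$, and so $\delta_k\le rk^{-1/20}$.

Put $z(n)=H(S_n\bV)$ and $G_n=z(2n)-z(n)$. Let $V_1,\dots,V_4$ be independent copies of $S_n\bV$, with sum $T$, and let $A_i=V_1+V_i$. We have
\[
A_2+A_3+A_4=T+2V_1 .
\]
Thus $(T,A_2,A_3,A_4)$ determines all the $V_i$, and $(T,A_2,A_3)$ determines $A_4\bmod2\Lambda$. As $H(A_i\mid T)=2z(2n)-z(4n)$, the chain rule gives
\[
4z(n)\le z(4n)+3\bigl(2z(2n)-z(4n)\bigr)-H(A_4\bmod2\Lambda\mid T).
\]
That is, $4G_n-2G_{2n}\ge H(A_4\bmod2\Lambda\mid T)$.

Let $U$ be the sum of $k=\lceil\sqrt n\,\rceil$ of the $2n$ summands of $A_4$. Conditioning on the others,
\begin{align*}
H(A_4\bmod2\Lambda\mid T)&\ge H(U\bmod2\Lambda)-I(U;U+V_2+V_3)\\
&=2r\ell-\delta_k-\bigl(z(2n+k)-z(2n)\bigr)\ \ge\ 2r\ell-\delta_k-\tfrac knG_n ,
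\end{align*}
by concavity of $z$. Put $e_n=\max(0,r\ell-G_n)\le r\ell$. If $e_n>0$, then $\delta_k+\frac knG_n\le2rn^{-1/40}$. In all cases, therefore, $e_n\le\frac12e_{2n}+\frac r2n^{-1/40}$. Iterating gives $e_n\le rn^{-1/40}$.
\end{proof}

Since $\sum_{i\ge0}2^{-i/40}<60$, the subgroup $\Lambda$ of Lemma~\ref{lem:lattice} and its rank $r$ satisfy, for all $j$ and $L$,
\begin{equation}\label{eq:crude}
\Gamma_j(\bY)\ge\Gamma_j(\bY^\Lambda)\ge r(j\ell-60),\qquad r\ge\dim_L\bY^\Lambda\ge\dim_L\bY-\frac{24G(\bY)}L .
\end{equation}

\section{The Extremal Argument}\label{sec:core}

Let $\bZ=((Z_1,Z_2)\mid W)$ be a conditional variable in $\Z^d\times\Z^d$, and put $\bZ_i=(Z_i\mid W)$ for $i=1,2,3$. Define $\cB(\bZ)$ using conditional entropies, and let
\[
\omega(\bZ)=2H(\bZ_1+\bZ_2)-H(\bZ)=\sigma(\bZ_1,\bZ_2)+I(Z_1;Z_2\mid W).
\]
By our convention, $\bZ_1+\bZ_2$ is a sum of independent terms, unlike $\bZ_3$. Both main theorems come from the following result.

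\begin{prop}\label{prop:core}
Given $a_1,a_2,a_3$ and $\eps>0$, there is an $L$ such that, for every $d$ and every $\bZ$,
\[
\cB(\bZ)+\eps\,\omega(\bZ)\ge(\beta-\eps)\dim_L\bZ_2 .
\]
\end{prop}

\subsection{Linear forms}

For an integer matrix $M$ with $2n$ columns, let $M\bZ$ be the result of applying $M$ to the $2n$ components of $n$ independent copies of $\bZ$. Put
\[
P_{\bZ}(M)=H(M\bZ)-\tfrac12\rank(M)H(\bZ).
\]
Both $\cB(\bZ)$ and $\omega(\bZ)$ are fixed linear combinations of the numbers $P_{\bZ}(M)$, with positive coefficients.

\begin{lem}\label{lem:bounded}
We have $|P_{\bZ}(M)|\le C_M\,\omega(\bZ)$, where $C_M$ depends only on $M$.
\end{lem}

\begin{proof}
Let $H_0=\frac12H(\bZ)$, $k=\rank M$ and $\sigma=\sigma(\bZ_1,\bZ_2)\le\omega$. By \eqref{eq:sigma}, each of $H(Z_1)$, $H(Z_2)$, $H(Z_1\mid Z_2)$ and $H(Z_2\mid Z_1)$ is within $\omega$ of $H_0$. Choose $k$ linearly independent columns of $M$ and condition on the components belonging to the other columns. This gives $H(M\bZ)\ge k(H_0-\omega)$.

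For the upper bound it suffices, by subadditivity over $k$ independent rows, to treat one row. Its value is a sum $T_1+\dots+T_m$ of components with signs, possibly repeated or dependent. Let $U_1,\dots,U_m$ be fresh independent copies of $\bZ_1$. Data processing gives
\[
H\Bigl(\sum T_i\Bigr)\le H\Bigl(\sum(T_i+U_i)\Bigr)\le H(S_m\bZ_1)+\sum_iI(T_i;T_i+U_i).
\]
By \eqref{eq:kv} and \eqref{eq:sigma}, the first term is at most $H(\bZ_1)+m\sigma$. Each of the others has the form $H(\bZ_1\pm\bZ_j)-H(\bZ_1)$ with $j\in\{1,2\}$. This is at most $\sigma$, except that for $\bZ_1-\bZ_2$ we use
\[
H(\bZ_1-\bZ_2)\le H(\bZ_1+\bZ_2)+H(\bZ_2-\bZ_2)-H(\bZ_2)\le H(\bZ_1)+2\sigma .\qedhere
\]
\end{proof}

Next take $n$ copies each of $\bZ$ and $\bZ'$. Let $V,V'$ be their images under $M$, and let $\Sigma$ be the list of the $n$ sums of corresponding copies. By \eqref{eq:chain},
\begin{equation}\label{eq:defect}
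P_{\bZ}(M)+P_{\bZ'}(M)-P_{\bZ+\bZ'}(M)-P_{\bZ:\bZ'}(M)=H(V\mid V+V')-H(V\mid\Sigma).
\end{equation}
The right side equals $\iota_M(\bZ,\bZ'):=I(V;\Sigma\mid V+V')\ge0$. This is the comparison of sums with fibres from \cite{GGMT25}, applied to all linear forms at once.

\subsection{An extremal sequence}

Suppose that Proposition~\ref{prop:core} fails; in particular $\eps<\beta$. Consider sequences $(\bZ^\nu,\Delta_\nu)$, where $\Delta_\nu>0$ and the dimension $d$ may vary with $\nu$. Call such a sequence \emph{admissible} if
\[
\liminf_{\nu\to\infty}\ \dim_L\bZ^\nu_2/\Delta_\nu\ge1\qquad\text{for every }L.
\]
If $P_{\bZ^\nu}(M)/\Delta_\nu\to p(M)$ for every $M$, we call $p$ the \emph{profile} of the sequence. The functionals $\cB$ and $\omega$ make sense on profiles, and are nonnegative.

Let $\cK$ be the set of profiles of admissible sequences. A diagonal argument shows that $\cK$ is closed under pointwise convergence. By Lemma~\ref{lem:bounded}, the sublevel sets of $\cB+\eps\omega$ in $\cK$ are compact. Take a counterexample $\bZ^\nu$ for each $L=\nu$, and put $\Delta_\nu=\dim_\nu\bZ_2^\nu$. A subsequence has a profile in $\cK$ with $\cB+\eps\omega\le\beta-\eps$.

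List the matrices as $M_1,M_2,\dots$. Let $\cK_0$ be the set of minimizers of $\cB+\eps\omega$ on $\cK$, and let $\cK_j$ be the set of minimizers of $p(M_j)$ on $\cK_{j-1}$. These nested compact sets have a common point $q$, and
\begin{equation}\label{eq:contra}
\cB(q)\le\beta-\eps .
\end{equation}
We now drop the index $\nu$. All limits are taken as $\nu\to\infty$ with the other parameters fixed.

\begin{lem}\label{lem:stable}
There are an admissible sequence $(\bZ,\Delta)$, with $\bZ$ symmetric and with profile $q$, and a number $g\ge\frac12$, such that for all $M$ and $n$
\[
\iota_M(\bZ,S_n\bZ)=o(\Delta),\qquad H(M(S_n\bZ))-H(M\bZ)=\rank(M)\,g\Delta\log n+o(\Delta).
\]
\end{lem}

\begin{proof}
Suppose that $(\bZ,\Delta)$ and $(\bZ',\Delta)$ are admissible with profile $q$, and that $H(\bZ+\bZ')-H(\bZ')=O(\Delta)$. Then $\bZ+\bZ'$ is admissible. So is $\bZ:\bZ'$, because \eqref{eq:dimcond} shows that it loses at most $O(\Delta/L)$ in $\dim_L$, and $\dim_L$ is nonincreasing in $L$. By \eqref{eq:defect}, both sequences have $\omega=O(\Delta)$. Hence every subsequence has a further subsequence along which they have profiles $q_+,q_-\in\cK$, and $q_++q_-\le2q$ pointwise.

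It follows that $q_\pm\in\cK_0$. If $q_\pm\in\cK_{j-1}$, then $q_\pm(M_j)\ge q(M_j)$, so equality holds and $q_\pm\in\cK_j$. Thus $q_+=q_-=q$. We conclude that $\bZ+\bZ'$ has profile $q$ and that $\iota_M(\bZ,\bZ')=o(\Delta)$ for every $M$.

Start with any admissible sequence with profile $q$, and apply this with $\bZ'=-\bZ$. The hypothesis holds by Lemma~\ref{lem:bounded}. We may therefore replace $\bZ$ by $\bZ-\bZ$, which is symmetric. Now take $\bZ'=S_n\bZ$ for $n=1,2,\dots$ in turn. Every $S_n\bZ$ has profile $q$, and the first assertion holds.

Let $\gamma(n)=\lim(H(S_n\bZ)-H(\bZ))/(2\Delta)$, which is half of a value of $q$. Since $S_m\bZ$ also has profile $q$, we get $\gamma(mn)=\gamma(m)+\gamma(n)$. As $\gamma$ is nondecreasing, comparing powers of $n$ with powers of $2$ gives $\gamma(n)=g\log n$ for some $g$. The second assertion now follows from $P_{S_n\bZ}(M)=P_{\bZ}(M)+o(\Delta)$.

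Finally, apply \eqref{eq:crude} to $\bY=\bZ_2$. We have $G(\bZ_2)=O(\Delta)$ and $L$ is arbitrary, so $\liminf r/\Delta\ge1$. Hence $gj\log2\ge j\ell-60$ for all large $j$, and $g\ge\frac12$.
\end{proof}

\subsection{An exact entropy power inequality in the limit}

Fix the sequence from Lemma~\ref{lem:stable}. A \emph{derived variable} is a conditional variable $\bU=\bU(\bZ)$ obtained by applying two integer matrices $M,M'$ to the same copies of $\bZ$, and conditioning the first image on the second. Its \emph{rank} is the dimension of $M(\ker M')$ over $\mathbb Q$. Derived variables are symmetric. Their sums, negatives and fibres are again derived. The limit
\[
\fh(\bU)=\lim\frac{H(\bU)-\frac12\rank(\bU)H(\bZ)}\Delta=q\binom M{M'}-q(M')
\]
exists, and $\fh(\bZ)=0$. If $\bU$ takes values in $(\Z^d)^k$ and has rank $k$, put $\sN(\bU)=\exp(\fh(\bU)/kg)$.

\begin{lem}\label{lem:limitepi}
Let $\bU,\bV$ be derived variables of rank $k$ with values in $(\Z^d)^k$. Then
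\[
\sN(S_n\bU)=n\,\sN(\bU),\qquad\sN(\bU+\bV)\ge\sN(\bU)+\sN(\bV).
\]
\end{lem}

\begin{proof}
\emph{Homogeneity.} The variables $\bU(\bZ)+\bU(S_j\bZ)$ and $\bU(S_{j+1}\bZ)$ differ only in their conditioning. The first is conditioned on two images $R,R'$ under $M'$, and the second only on $R+R'$. Their entropies therefore differ by at most $I(R;\Sigma\mid R+R')=\iota_{M'}(\bZ,S_j\bZ)=o(\Delta)$. The same bound holds after any independent variable is added to both. Merging the summands one at a time gives $H(S_n\bU)=H(\bU(S_n\bZ))+o(\Delta)$. By Lemma~\ref{lem:stable}, $\fh(S_n\bU)=\fh(\bU)+kg\log n$.

\emph{A midpoint inequality.} Let $V_1,V_3$ be copies of $\bU$ and $V_2,V_4$ copies of $\bV$, all independent. Their conditioning variables are left implicit. Let $T$ be their sum and $A_i=V_1+V_i$. The triple $(T,A_2,A_3)$ carries the same information as
\[
(V_1+V_2,\ V_3+V_4,\ V_1+V_3).
\]
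Changing the signs of $V_3$ and $V_4$ turns this into a triple equivalent to $(T,A_2,A_4)$. By symmetry, then,
\[
H(A_2,A_3\mid T)=H(A_2,A_4\mid T)\le H(A_2\mid T)+H(A_4\mid T).
\]
Thus $H(A_3\mid T)\le H(A_4\mid T)+I(A_2;A_3\mid T)$, which says that
\begin{equation}\label{eq:mid}
H(S_2\bU)+H(S_2\bV)\le2H(\bU+\bV)+I(A_2;A_3\mid T).
\end{equation}

We claim that the last term is $o(\Delta)$. Pair the copies of $\bZ$ underlying $V_1,V_2$ with those underlying $V_3,V_4$, and let $\Sigma$ be the list of their sums. Then $A_3$ is a function of $\Sigma$. Let $R$ and $R'$ be the linear forms on which $(V_1,V_2)$ and $(V_3,V_4)$ are conditioned. With $R,R'$ now made explicit, the term is at most
\[
I(A_2;\Sigma\mid T,R,R')\le I(A_2,R;\Sigma\mid T,R+R').
\]
The right side is $\iota_{M''}(\bZ,\bZ)$, where $M''$ is the matrix producing $(A_2,R)$. This proves the claim.

\emph{Concavity.} Put $e(x,y)=\fh(S_x\bU+S_y\bV)$ for nonnegative integers $x,y$, not both zero. We have $e(nx,ny)=e(x,y)+kg\log n$, and we use this rule to extend $e$ to rational points. Applying \eqref{eq:mid} to two variables of the form $S_x\bU+S_y\bV$ shows that $e$ is midpoint concave. It is therefore concave for rational weights. For rational $\lambda\in(0,1)$,
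\[
e(1,1)\ge\lambda\,e\bigl(\tfrac1\lambda,0\bigr)+(1-\lambda)\,e\bigl(0,\tfrac1{1-\lambda}\bigr)=\lambda\fh(\bU)+(1-\lambda)\fh(\bV)+kg\,h(\lambda).
\]
Let $\lambda\to\sN(\bU)/(\sN(\bU)+\sN(\bV))$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

Consider the derived variables of rank one
\[
\bA_1=(Z_2\mid Z_1),\qquad\bA_2=(Z_1\mid Z_2),\qquad\bA_3=(Z_1\mid Z_3),
\]
and put $n_i=\sN(\bA_i)$. Since $H(\bA_i)=H(\bZ)-H(\bZ_i)$ and $\sum c_i=2$,
\begin{equation}\label{eq:Bq}
\cB(q)=-g\sum_ic_i\log n_i .
\end{equation}
Let $\bF_i=(Z\mid Z_i)$. Up to translation, $\bF_1,\bF_2,\bF_3$ are the images of $\bA_1,\bA_2,\bA_3$ under the maps sending $t$ to $(0,t)$, $(t,0)$ and $(t,-t)$. Fix positive integers $m_1,m_2,m_3$ with sum $m$. We estimate the rank-two variable $\bR=\sum_iS_{m_i}\bF_i$ from both sides.

The difference $H(S_n\bZ+\bF_i)-H(S_n\bZ)$ is the mutual information between the last summand and the sum. It can only increase if we condition on the value of $Z_i$ in each of the other $n$ summands. Hence it is at most
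\[
H(S_{n+1}\bA_i)-H(S_n\bA_i)=g\Delta\log(1+1/n)+o(\Delta).
\]
By \eqref{eq:kv} and Lemma~\ref{lem:limitepi},
\[
n+\sN(\bR)\le\sN(S_n\bZ+\bR)\le n(1+1/n)^{m/2}.
\]
Letting $n\to\infty$ gives $\sN(\bR)\le m/2$.

The lower bound is a case of the inequality of Zamir and Feder \cite{ZF93}, which we derive in our setting. Let $\bU_i=S_{m_i}\bA_i$ and $x_i=\sN(\bU_i)=m_in_i$, and put $y=\sN(\bU_2+\bU_3)\ge x_2+x_3$. Up to translation, $\bR$ is the pair $(U_2+U_3,\,U_1-U_3)$. Therefore
\[
H(\bR)=H(\bU_2+\bU_3)+H\bigl(\bU_1-(\bU_3:\bU_2)\bigr).
\]
By \eqref{eq:chain}, $\sN(\bU_3:\bU_2)=x_2x_3/y$. Lemma~\ref{lem:limitepi} now gives
\[
\sN(\bR)^2\ge y\,(x_1+x_2x_3/y)\ge x_1x_2+x_1x_3+x_2x_3 .
\]

Combine the two bounds, and let $2m_i/m\to c_i$. By the arithmetic--geometric mean inequality with weights $a_1,a_2,a_3$,
\[
1\ge c_2c_3n_2n_3+c_1c_3n_1n_3+c_1c_2n_1n_2\ge\prod_i\frac{(c_in_i)^{c_i}}{a_i^{a_i}} .
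\]
With \eqref{eq:Bq}, this yields $\cB(q)\ge2g\beta\ge\beta$, contradicting \eqref{eq:contra}. \qed

\section{Proof of Theorem~\ref{thm:epi}}\label{sec:pf1}

We begin with a linear form of the inequality, which needs no thickness hypothesis.

\begin{prop}\label{prop:linear}
For every $\eps>0$ there is an $L$ such that, for every $d$, all conditional variables $\bX,\bY$ in $\Z^d$ and all $\lambda\in[0,1]$,
\[
F_\lambda:=H(\bX+\bY)-\lambda H(\bX)-(1-\lambda)H(\bY)\ge\bigl(\tfrac12h(\lambda)-\eps\bigr)\dim_L\bY .
\]
\end{prop}

\begin{proof}
Since $F_\lambda$ is affine in $\lambda$ and nonnegative, it suffices, by interpolation, to treat one $\lambda\in(0,1)$. Let $\bZ$ have the independent components $\bX$ and $\bY$, and use the weights \eqref{eq:weights}. Then $\cB(\bZ)=sF_\lambda$ and $\omega(\bZ)=\sigma(\bX,\bY)\le F_\lambda/\min(\lambda,1-\lambda)$. Proposition~\ref{prop:core}, with error $\eps's$, gives
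\[
\Bigl(1+\frac{\eps'}{\min(\lambda,1-\lambda)}\Bigr)F_\lambda\ge(\kappa_\alpha(\lambda)-\eps')\dim_L\bY .
\]
By Lemma~\ref{lem:kappa}, it remains to take $\alpha$ close to $1$ and $\eps'$ small.
\end{proof}

To confine the error to $N(Y)$, we need to know that errors do not accumulate under repeated doubling.

\begin{prop}\label{prop:cumul}
For every $\delta>0$ there is an $L$ such that $\tau(Y)\ge L$ implies $\Gamma_j(Y)\ge d(j\ell-\delta)$, for all $d$ and all $j\ge0$.
\end{prop}

\begin{proof}
Take $\Lambda$, of rank $r$, from Lemma~\ref{lem:lattice}. Let $\pi:\Z^d\to\Z^{d-r}$ be a surjection that vanishes on $\Lambda$. If $r<d$, then $\tau(\pi Y)\ge\tau(Y)$. Two applications of \eqref{eq:fib} give
\begin{equation}\label{eq:split}
\Gamma_j(Y)\ge\Gamma_j(\pi Y)+\Gamma_j(Y^\Lambda).
\end{equation}

We first show, by induction on $d+j$, that
\begin{equation}\label{eq:sixty}
\tau(Y)\ge12\quad\Longrightarrow\quad\Gamma_j(Y)\ge d(j\ell-60).
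\end{equation}
The cases $d=0$ and $j=0$ are trivial. If $r\ge1$, use \eqref{eq:split}, \eqref{eq:crude} and the induction hypothesis for $\pi Y$. If $r=0$, then $G(Y)\ge H(Y)/24\ge d\ell$. In that case we use $\Gamma_j(Y)=G(Y)+\Gamma_{j-1}(S_2Y)$ and the induction hypothesis for $S_2Y$.

Now let $\tau(Y)\ge L\ge12$ and $j\ge1$. If $G(Y)\ge61d$, then \eqref{eq:sixty} for $S_2Y$ gives $\Gamma_j(Y)\ge dj\ell$. Otherwise \eqref{eq:crude} gives
\[
r\ge\dim_LY^\Lambda\ge d(1-1464/L).
\]
Choose $J$ with $\sum_{i\ge J}2^{-i/40}\le\delta/3$. For $L$ large, Proposition~\ref{prop:linear} with $\lambda=\frac12$ shows that $G(S_{2^i}Y^\Lambda)\ge d(\ell-\delta/(3J))$ for all $i$. Use this bound for $i<J$, and Lemma~\ref{lem:growth} for $i\ge J$. Summing, we get $\Gamma_j(Y^\Lambda)\ge rj\ell-2\delta d/3$.

By \eqref{eq:sixty}, $\Gamma_j(\pi Y)\ge(d-r)j\ell-60(d-r)$, and $60(d-r)\le\delta d/3$ for $L$ large. Now \eqref{eq:split} completes the proof.
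\end{proof}

We turn to Theorem~\ref{thm:epi}, first for finite supports. Fix $\delta\in(0,1)$, and let $\tau(Y)\ge L$ with $L$ large in terms of $\delta$. Let $n$ be a power of $2$. Then $N(S_nY)\ge e^{-\delta}nN(Y)$ by Proposition~\ref{prop:cumul}, and $\dim_LS_nY=d$. Apply Proposition~\ref{prop:linear} to $X$ and $S_nY$, with $\lambda=N(X)/(N(X)+N(S_nY))$. This gives
\begin{equation}\label{eq:approx}
N(X+S_nY)\ge e^{-\delta}\bigl(N(X)+N(S_nY)\bigr).
\end{equation}

Put $\rho=N(Y)/N(X)$. If $\rho\ge\sqrt\delta$, the case $n=1$ already gives $N(X+Y)\ge N(X)+(1-\delta-\sqrt\delta)N(Y)$. Otherwise choose $n$ with $\sqrt\delta\le n\rho<2\sqrt\delta$. By \eqref{eq:kv}, \eqref{eq:approx} and the bound $\log(1+x)\ge x-x^2/2$,
\[
n\log\frac{N(X+Y)}{N(X)}\ge\log\frac{N(X+S_nY)}{N(X)}\ge\log(1+e^{-\delta}n\rho)-\delta\ge n\rho\,(1-\delta-2\sqrt\delta).
\]
Since $\log t\le t-1$, we obtain $N(X+Y)\ge N(X)+(1-\delta-2\sqrt\delta)N(Y)$. It remains to take $\delta$ small.

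For general supports, let $X_R,Y_R$ be $X,Y$ conditioned to lie in $Q=[-R,R]^d$. Their entropies converge to those of $X,Y$, and $H(X+Y)\ge\mathbf P(X,Y\in Q)\,H(X_R+Y_R)$. With $p=\mathbf P(Y\notin Q)$, every $\pi$ satisfies
\[
H(\pi Y)\le h(p)+H(\pi Y_R)+p\,H(Y\mid Y\notin Q).
\]
The first and last terms on the right tend to $0$, because $H(Y)<\infty$. Hence $\liminf\tau(Y_R)\ge\tau(Y)$, and the theorem follows with $L+1$ in place of $L$. \qed

\section{Proof of Theorem~\ref{thm:young}}\label{sec:pf2}

Proposition~\ref{prop:core} does not apply directly, since $\omega(Z)$ can be very large when $\cB(Z)$ is not. We first localize $Z$ by counting paths, as in the entropic Balog--Szemer\'edi--Gowers lemma of \cite{Tao10}.

\begin{lem}\label{lem:local}
Let $J=I(Z_1;Z_2)+I(Z_1;Z_3)+I(Z_2;Z_3)$, and let $m\ge1$ be an integer. There is a random variable $W$ such that the laws $Z^w$ of $Z$ given $W=w$ satisfy
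\[
I(Z;W)\le J,\qquad\E_w\cB(Z^w)\le\cB(Z)+J/m,\qquad\E_w\,\omega(Z^w)\le(8m+4)J .
\]
\end{lem}

\begin{proof}
Let $T_0,T_1,\dots$ be the Markov chain in which each pair of consecutive terms, with the even-indexed term written first, has the law of $Z$. The numbers $i_k=I(T_0;T_k)$ are nonincreasing, and $i_1\le J$. So there is an even $k$ with $2\le k\le2m$ and $i_k-i_{k+1}\le J/m$. Take $Z=(T_k,T_{k+1})$ and $W=T_0$. Then $I(Z;W)=I(Z_1;W)=i_k\le J$. Since $c_1+c_2\ge1$,
\[
\E_w\cB(Z^w)-\cB(Z)=I(Z;W)-\sum_jc_jI(Z_j;W)\le i_k-c_1i_k-c_2i_{k+1}\le J/m .
\]

Put $H_0=\frac12H(Z)$. Each $H(Z_j)$, and hence each $H(Z\mid Z_j)$, is within $J/2$ of $H_0$. Let $T'$ be a copy of the chain with $T'_0=T_0$, conditionally independent of $T$ given $T_0$. The path $T_k,\dots,T_0,T'_1,\dots,T'_{k+1}$ is a Markov chain with an odd number $n=2k+1$ of edges, each having the law of $Z$. Its entropy is at least $(n+1)H_0-(n-1)J/2$.

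The variable $T_k+T'_{k+1}$ is a function of the two endpoints. It is also the alternating sum of the $n$ edge sums, each of which has the law of $Z_3$. The endpoints and the edge sums together determine the path. Submodularity of entropy therefore gives
\[
H(T_k+T'_{k+1})\le(n+2)\Bigl(H_0+\frac J2\Bigr)-H(\text{path})\le H_0+\Bigl(n+\frac12\Bigr)J .
\]
Finally, $\E_w\omega(Z^w)=2H(T_k+T'_{k+1}\mid T_0)-H(Z\mid W)\le(2n+2)J\le(8m+4)J$.
\end{proof}

To prove the theorem, we may assume that $\cB(Z)\le\beta d$ and $D(Z_2\|\mu)\le\beta d/\eps$. Then $J\le Kd$, where $K=\beta/\min_ia_i$. Take $W$ from Lemma~\ref{lem:local}.

By \eqref{eq:var} and data processing, every surjection $\pi:\Z^d\to\Z^k$ satisfies $H(\pi Z_2^w)\ge Lk-\alpha'D(Z_2^w\|\mu)$. Hence $\dim_LZ_2^w\ge d-\alpha'D(Z_2^w\|\mu)/L$. Moreover,
\[
\E_wD(Z_2^w\|\mu)=D(Z_2\|\mu)+I(Z_2;W)\le(\beta/\eps+K)d .
\]
Apply Proposition~\ref{prop:core}, with error $\eps'<\beta$, to each $Z^w$ and average over $w$. For all $L$ large enough in terms of $\eps'$,
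\[
\cB(Z)+\frac{Kd}m+\eps'(8m+4)Kd\ \ge\ (\beta-\eps')\Bigl(1-\frac{\alpha'(\beta/\eps+K)}L\Bigr)d .
\]
Choose $m$ large, then $\eps'$ small, and then $L$ large. None of these choices depends on $d$, and they give $\cB(Z)\ge(\beta-\eps)d$. \qed

\begin{thebibliography}{99}\small

\bibitem{Bec75} W. Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.}, 102, 1975.

\bibitem{BM17} S. G. Bobkov and A. Marsiglietti. Variants of the entropy power inequality. \emph{IEEE Trans. Inform. Theory}, 63, 2017.

\bibitem{BL76} H. J. Brascamp and E. H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.}, 20, 1976.

\bibitem{CCE09} E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19, 2009.

\bibitem{CC11} M. Charalambides and M. Christ. Near-extremizers of Young's inequality for discrete groups. Preprint, 2011.

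\bibitem{DCT91} A. Dembo, T. M. Cover and J. A. Thomas. Information theoretic inequalities. \emph{IEEE Trans. Inform. Theory}, 37, 1991.

\bibitem{EGK26} N. El Fartass, L. Gavalakis and I. Kontoyiannis. Quantitative stability for Tao's entropy power inequality in $\Z^d$. arXiv:2612.09028, 2026.

\bibitem{FGR24} M. Fradelizi, L. Gavalakis and M. Rapaport. Dimensional discrete entropy power inequalities for log-concave random vectors. In \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2024.

\bibitem{GN14} Y. Geng and C. Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inform. Theory}, 60, 2014.

\bibitem{GGMT25} W. T. Gowers, B. Green, F. Manners and T. Tao. On a conjecture of Marton. \emph{Ann. of Math.}, 201, 2025. arXiv:2311.05762.

\bibitem{GMT25} B. Green, F. Manners and T. Tao. Sumsets and entropy revisited. \emph{Random Structures Algorithms}, 66, 2025. arXiv:2306.13403.

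\bibitem{HAT14} S. Haghighatshoar, E. Abbe and E. Telatar. A new entropy power inequality for integer-valued random variables. \emph{IEEE Trans. Inform. Theory}, 60, 2014.

\bibitem{HKT23} P. van Hintum, P. Keevash and M. Tiba. On Ruzsa's discrete Brunn--Minkowski conjecture. arXiv:2306.13225, 2023.

\bibitem{KV83} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.}, 11, 1983.

\bibitem{Li18} J. Li. R\'enyi entropy power inequality and a reverse. \emph{Studia Math.}, 242, 2018.

\bibitem{Lie90} E. H. Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.}, 102, 1990.

\bibitem{Liu26} Z. Liu. Shannon's problem on the monotonicity of entropy and a conjecture of Tao. arXiv:2609.00399, 2026.

\bibitem{MWW19} M. Madiman, L. Wang and J. O. Woo. Majorization and R\'enyi entropy inequalities via Sperner theory. \emph{Discrete Math.}, 342, 2019. arXiv:1712.00913.

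\bibitem{Ruz09} I. Z. Ruzsa. Sumsets and entropy. \emph{Random Structures Algorithms}, 34, 2009.

\bibitem{Sha48} C. E. Shannon. A mathematical theory of communication. \emph{Bell System Tech. J.}, 27, 1948.

\bibitem{Sta59} A. J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control}, 2, 1959.

\bibitem{Tao10} T. Tao. Sumset and inverse sumset theory for Shannon entropy. \emph{Combin. Probab. Comput.}, 19, 2010.

\bibitem{Wan26} H. Wang. Sharp high-entropy bounds for sums of independent discrete random variables. arXiv:2609.21459, 2026.

\bibitem{ZF93} R. Zamir and M. Feder. A generalization of the entropy power inequality with applications. \emph{IEEE Trans. Inform. Theory}, 39, 1993.

\end{thebibliography}

\end{document}
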